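\documentclass[a4paper,12pt,leqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\de}{\delta}
\newcommand{\la}{\lambda}
\newcommand{\ka}{\kappa}
\newcommand{\eps}{\epsilon}
\newcommand{\De}{\Delta}
\newcommand{\La}{\Lambda}
\newcommand{\Om}{\Omega}
\newcommand{\no}{\noindent}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\Lloc}{L^1_{\mathrm{loc}}}
\DeclareMathOperator{\sgn}{sgn}
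\DeclareMathOperator{\diam}{diam}

\begin{document}

\title[Monotone systems of Toda type]{Global solutions of monotone systems of $tt^\ast$-Toda type}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}\label{intro}

Cecotti and Vafa \cite{CV} predicted that certain Toda-like systems have distinguished solutions on $\C\setminus\{0\}$, each determined by its singularity at the origin. Guest and Lin \cite{GL} constructed such solutions for the system
\begin{equation}\label{ab}
\begin{cases}
(w_0)_{z\bar z}=e^{aw_0}-e^{w_1-w_0}\\
(w_1)_{z\bar z}=e^{w_1-w_0}-e^{-bw_1}
\end{cases}
\qquad(a,b>0),
\end{equation}
which is a $tt^\ast$-Toda equation when $a,b\in\{1,2\}$. Their main result (Theorem 3.1 of \cite{GL}) gives a unique solution $w=(w_0,w_1)$ with
\begin{equation}\label{bc}
w(z)=(\ga+o(1))\log|z|\ \text{ as } z\to0,\qquad w(z)\to0\ \text{ as } z\to\infty,
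\end{equation}
provided that $0\le\ga_0\le2+\ga_1$ and $0\le\ga_1\le2/b$.

This result has been extended in two ways. Guest, Its, and Lin (Theorem A of \cite{GIL1}) enlarged the range to the triangle
\begin{equation}\label{triangle}
\ga_0\ge-2/a,\qquad \ga_1\le2/b,\qquad \ga_0-\ga_1\le2,
\end{equation}
and they showed in \cite{GIL2} that radial solutions must satisfy \eqref{bc}. Like \cite{GL}, their existence proof uses sub- and supersolutions, so it needs a sign condition on the off-diagonal derivatives of the right hand side. The other extensions use the zero curvature form, so they apply to \eqref{ab} only when $a,b\in\{1,2\}$. Mochizuki \cite{Mo} classified the real solutions of the periodic lattice of any length, and Li and Mochizuki \cite{LM} treated more general singularities. For the $tt^\ast$-Toda equations of type $A_n$, the constant term at $z=0$ was computed in \cite{GIL4} at interior points of the region. For $a=b=2$, precise asymptotics at boundary points were found in \cite{GIL3}.

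In this article we show that neither the sign condition nor integrability is needed. System \eqref{ab} has the form $\De w=F(w)$, where $\ip{F(u)-F(v)}{u-v}>0$ for $u\ne v$. We consider all such systems of at most exponential growth, with any number $n$ of unknown functions. A typical example is
\begin{equation}\label{sumexp}
\De w=\sum_j c_j\,e^{\ip{\al_j}{w}}\al_j,\qquad c_j>0,
\end{equation}
where the $\al_j$ are any finitely many vectors whose convex hull has $0$ in its interior.

Our main result (Theorem \ref{main}) says that there is a solution satisfying \eqref{bc} exactly when $\ga$ lies in an explicit closed convex set $P$, and that it is unique. For \eqref{sumexp}, $P$ is the polytope given by $\ip{\al_j}{\ga}\ge-2$. If $F$ also grows at least exponentially, the boundary conditions can be omitted: {\em for any finite set $S$, the set of all solutions on $\C\setminus S$ is in bijection with $P^S$.} In particular every solution of \eqref{ab} on $\C\setminus\{0\}$ is radial, for all $a,b>0$. We deduce this from a solvability criterion for arbitrary measures as sources (Theorem \ref{measure}).

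Our second result (Theorem \ref{asymp}) reduces the error $o(\log|z|)$ in \eqref{bc} to $o(1)$, for every system \eqref{sumexp} and every point of $P$. For \eqref{ab}, one term in $\log\log(1/|z|)$ appears on the boundary of the triangle (Table \ref{tab}). In general there are up to $n$ further iterated logarithms after $\log|z|$, and their coefficients solve a sequence of quadratic minimization problems.

It is natural to ask whether the bijection with $P^S$ holds for every closed discrete set $S$. It does hold if the density of $S$ grows more slowly than every power of $|z|$, but it is false in general, already for \eqref{ab} (Example \ref{discrete}). Our third result (Theorem \ref{sharp}) gives, for each system \eqref{sumexp}, the exact power growth of the source measure up to which uniqueness holds.

Two comments on the method are in order. First, we replace componentwise comparison by Kato's inequality \cite{Ka} for the length $|w-w'|$ of the difference of two solutions. For $n=1$, the criterion for finite measures is in essence due to V\'azquez \cite{Va}, and isolated singularities were studied by V\'azquez and V\'eron \cite{VV}. Interior estimates as a substitute for conditions at infinity go back to Brezis \cite{Br}. Systems have been treated by Klimsiak \cite{Kl} under an ``angle condition'', but for diffuse measures, which in the plane have no atoms. Here the substitute for the angle condition, and the convexity of $P$, come from a quantitative form of the local boundedness of monotone maps (cf.\ \cite{Ro}).

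Second, iterated logarithms governed by quadratic programs are known in the long time behaviour of gradient flows, from the work of Haiden, Katzarkov, Kontsevich, and Pandit \cite{HKKP1}, \cite{HKKP2} and of Soudry et al.\ \cite{So}. The recursion in section \ref{sec:asymp} is modelled on theirs.

Section \ref{sec:class} introduces the systems and the set $P$. The main theorem is proved in section \ref{sec:main}, the asymptotic formula in section \ref{sec:asymp}, and the results on growing sources in section \ref{sec:growth}. The appendix proves the four standard facts (A1)--(A4) of potential theory which we use.

\section{Monotone systems of exponential type}\label{sec:class}

We use the Euclidean inner product on $\R^n$, and write $\sgn u=u/|u|$, $\sgn0=0$. The Laplacian is $\De=4\partial_z\partial_{\bar z}$. Open discs are written $B(z,r)$, and $B_r=B(0,r)$. The letters $c,C$ denote positive constants which may change from line to line.

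\begin{definition}\label{def}
A continuous map $F:\R^n\to\R^n$ with $F(0)=0$ is of {\em exponential type} if
\begin{gather}
\ip{F(u)-F(v)}{u-v}>0\quad\text{for all }u\ne v,\label{mono}\\
|F(u)|\le Ke^{K|u|}\quad\text{for some $K>0$ and all $u$.}\label{upper}
\end{gather}
It is {\em confining} if, in addition, $|F(u)|\ge e^{A|u|}$ for some $A>0$ and all large $|u|$. We put
\[
h(\ga)=\limsup_{s\to\infty}\tfrac1s\log^+|F(-s\ga)|,\qquad P=\{\ga\in\R^n\mid h(\ga)\le2\}.
\]
\end{definition}

From now on $F$ is of exponential type. We have $h(t\ga)=th(\ga)$ for $t>0$, and $h(\ga)\le K|\ga|$. If $F$ is confining then $h(\ga)\ge A|\ga|$, so $P$ is bounded. We write
\[
N(u)=\ip{F(u)}{\sgn u}.
\]
By \eqref{mono}, $N$ is strictly increasing along rays from $0$. Hence $N\ge0$, and $\inf_{|u|\ge\eps}N(u)>0$ for each $\eps>0$.

\begin{example}\label{ex}
Let $\al_j$ be finitely many vectors which span $\R^n$, let $c_j>0$, and let
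\begin{equation}\label{Fexp}
F(u)=\sum_jc_j\bigl(e^{\ip{\al_j}{u}}-1\bigr)\al_j .
\end{equation}
This is of exponential type. Put $m(u)=\max(0,\max_j\ip{\al_j}{u})$. All terms of $\ip{F(u)}{u}$ are nonnegative, so $|u||F(u)|\ge c\,m(u)(e^{m(u)}-1)$. Also $|F(u)|\le Ce^{m(u)}$. Hence $h(\ga)=m(-\ga)$ and
\[
P=\{\ga\mid\ip{\al_j}{\ga}\ge-2\text{ for all }j\}.
\]
If $0$ is interior to the convex hull of the $\al_j$, then $m(u)\ge c|u|$, so
\begin{equation}\label{Fm}
|F(u)|\ge c\,(e^{m(u)}-1)
\end{equation}
and $F$ is confining. System \eqref{sumexp} takes the form \eqref{Fexp} when the origin is moved to the minimum point of $\sum c_je^{\ip{\al_j}{u}}$. System \eqref{ab} is the case
\begin{equation}\label{abdata}
\al_1=(a,0),\ \ \al_2=(-1,1),\ \ \al_3=(0,-b),\ \ (c_1,c_2,c_3)=(\tfrac4a,4,\tfrac4b),
\end{equation}
and then $P$ is the triangle \eqref{triangle}.
\end{example}

All the properties of $F$ which we need follow from one inequality.

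\begin{lemma}\label{hull}
If the convex hull of a compact set $Y\subset\R^n$ contains the closed ball with centre $x$ and radius $r$, then $r|F(x)|\le\diam Y\cdot\max_Y|F|$.
\end{lemma}

\begin{proof}
Write $x+r\sgn F(x)$ as a convex combination $\sum\la_iy_i$ of points of $Y$. By \eqref{mono},
\[
r|F(x)|=\sum\la_i\ip{F(x)}{y_i-x}\le\sum\la_i\ip{F(y_i)}{y_i-x}.\qedhere
\]
\end{proof}

In particular, let $y$ be a convex combination of $y_1,\dots,y_l$, and let $0<\de<1$, $\rho>0$. Take $Y=\{y_1,\dots,y_l\}\cup\{|u|\le\rho\}$. Whenever $|x-(1-\de)y|\le\de\rho/2$, we obtain
\begin{equation}\label{key}
|F(x)|\le\frac4\de\Bigl(1+\frac{\max_i|y_i|}\rho\Bigr)\max\bigl\{\max_i|F(y_i)|,\ Ke^{K\rho}\bigr\}.
\end{equation}

\begin{proposition}\label{P}
(1) $P$ is closed and convex, and $0$ is an interior point.

(2) Suppose that for all large $s$ there are points $y_s=-s\ga+o(s)$ with $|F(y_s)|\le Ce^{2s}$. Then $\ga\in P$.

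(3) If $\ga\in P$ and $0<t<1$, there are constants $q<2$, $\La$, $C$ such that $|F(-st\ga+v)|\le Ce^{qs+\La|v|}$ for all $s\ge0$, $v\in\R^n$.

(4) For each $\eps>0$ we have $|F(u)|\le C_\eps(N(u)+e^{\eps|u|})$.
\end{proposition}

\begin{proof}
(1) Let $\ga$ be a convex combination of $\ga',\ga''\in P$. Apply \eqref{key} with $y_1=-s\ga'$, $y_2=-s\ga''$, $x=-(1-\de)s\ga$, and $\rho=2s/K$. This gives $(1-\de)h(\ga)\le2$ for all $\de$, so $P$ is convex. The function $h$ is the gauge of $\frac12P$ and it is finite. Hence it is convex and continuous, and the other assertions follow.

(2) Apply \eqref{key} with $y=y_1=y_s$, $x=-(1-\de)s\ga$, and $\rho=2s/K$. Again we obtain $(1-\de)h(\ga)\le2$ for all $\de$.

(3) Write $t=(1-\de)t'$ with $t<t'<1$, and choose $q\in(2t',2)$. Then $|F(-st'\ga)|\le Ce^{qs}$ for $s\ge0$. Apply \eqref{key} with $y=y_1=-st'\ga$ and $\rho=1+qs/K+2|v|/\de$.

(4) Put $\de=\eps/K$ and $y=\de|u|\sgn F(u)$. The inequality $\ip{F(u)}{u-y}\ge\ip{F(y)}{u-y}$ gives $\de|F(u)|\le N(u)+(1+\de)Ke^{\eps|u|}$.
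\end{proof}

\section{The class of all global solutions}\label{sec:main}

Let $\mu$ be an $\R^n$-valued Radon measure, with total variation measure $|\mu|$. A {\em solution} of
\begin{equation}\label{E}
\De w=F(w)+2\pi\mu
\end{equation}
is a function $w$ such that $w,F(w)\in\Lloc$ and \eqref{E} holds in the sense of distributions. If $w,w'$ are solutions for $\mu,\mu'$, then (A1) gives
\begin{equation}\label{kato}
\De|w-w'|\ge\ip{F(w)-F(w')}{\sgn(w-w')}-2\pi|\mu-\mu'|,
\end{equation}
and the first term on the right is nonnegative. In particular,
\begin{equation}\label{kato0}
\De|w|\ge N(w)-2\pi|\mu|.
\end{equation}
On an open set where $\mu=0$, the function $|w|$ is therefore subharmonic and locally bounded. So $w$ is $C^1$ there, and it is smooth if $F$ is smooth.

\begin{theorem}\label{main}
Let $F$ be of exponential type.

(1) Let $S\subset\C$ be finite, and let $\ga_p\in\R^n$ for $p\in S$. The system $\De w=F(w)$ has a solution on $\C\setminus S$ such that
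\begin{equation}\label{bcp}
w(z)=(\ga_p+o(1))\log|z-p|\ \text{ as }z\to p\quad(p\in S)
\end{equation}
and $w(z)\to0$ as $z\to\infty$, if and only if all $\ga_p$ lie in $P$. This solution is unique.

(2) Let $F$ be confining, and let $S$ be closed and discrete. Then every solution on $\C\setminus S$ satisfies \eqref{bcp} for some $(\ga_p)\in P^S$, and every element of $P^S$ occurs. If $\#(S\cap B(z,1))=O(|z|^\de)$ as $z\to\infty$ for every $\de>0$, the map $w\mapsto(\ga_p)$ is a bijection.

In particular, if $F$ is confining, all solutions on $\C\setminus\{0\}$ are radial and tend to $0$ at infinity, and they are parametrized by $P$.
\end{theorem}

We call $\mu$ {\em admissible} if $\mu(\{p\})\in P$ for every point $p$. Theorem \ref{main} will be deduced from the following statement.

\begin{theorem}\label{measure}
Let $F$ be of exponential type.

(1) If \eqref{E} has a solution on an open set, then $\mu$ is admissible there.

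(2) If $\mu$ is admissible and $|\mu|(\C)<\infty$, then \eqref{E} has a unique solution on $\C$ such that $\int_{B(z,1)}|w|\to0$ as $z\to\infty$.

(3) If $F$ is confining, then \eqref{E} has a solution on $\C$ for every admissible $\mu$. If $|\mu|(B(z,1))=O(|z|^\de)$ for every $\de>0$, there is no other solution.
\end{theorem}

\begin{remark}
{\bf (i)\,} The bound \eqref{upper} is necessary for such a theory. Let $F$ be continuous and monotone, and suppose that \eqref{E} is solvable near $0$ with $\mu=\ga\de_0$, for all small $\ga$. Let $\ga$ run over the vertices of a small simplex around $0$. The argument of Step 1 below gives points $-s\ga+o(s)$ at which $|F|\le Ce^{2s}$. Lemma \ref{hull} then gives $|F(u)|\le Ce^{2s}$ for $|u|\le cs$, which is \eqref{upper}.

\no{\bf (ii)\,} The word ``confining'' cannot be omitted from Theorem \ref{main} (2), as the linear equation $\De w=w$ shows. The growth condition in Theorem \ref{measure} (3) is optimal (Remark \ref{optimal}).

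\no{\bf (iii)\,} For \eqref{ab} with several point sources, an extension of the existence proof is indicated in Remark 3.9 of \cite{GL}. Theorem \ref{main} gives the exact range in that situation, together with uniqueness.

\no{\bf (iv)\,} The proof has three ingredients: (a) an interior estimate, (b) a Dirichlet problem in which the atoms stay away from the boundary of $P$, and (c) a passage to the limit in which no mass is lost, even at atoms on the boundary of $P$. We establish these in turn.
\end{remark}

\begin{lemma}\label{interior}
Let $F$ be confining, and let $w$ be a solution of \eqref{E} on $B(z,3\rho)$, where $0<\rho\le1$. Put $M=\rho^{-2}+|\mu|(B(z,3\rho))$. Then
\[
\int_{B(z,2\rho)}|F(w)|\le CM,\qquad \frac1{4\pi\rho^2}\int_{B(z,2\rho)}|w|\le C+\frac1A\log\frac M{\rho^2},
\]
where $C$ depends only on $F$.
\end{lemma}

\begin{proof}
Proposition \ref{P} (4) with $\eps=A/2$ gives $|F|\le C(N+1)$. Let $\zeta$ be a cut-off function supported in $B(z,3\rho)$ and equal to $1$ on $B(z,2\rho)$, with $|\De\zeta^4|\le C\rho^{-2}\zeta^2$. Testing \eqref{kato0} with $\zeta^4$, we obtain
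\[
\int\zeta^4|F(w)|\le C\int\rho^{-2}\zeta^2|w|+CM.
\]
Since $|w|^2\le C(|F(w)|+1)$, we have $\rho^{-2}\zeta^2|w|\le\eps\zeta^4(|F(w)|+1)+C_\eps\rho^{-4}$ for any $\eps>0$. Taking $\eps$ small gives the first inequality. The second follows from $e^{A|w|}\le|F(w)|+C$ and Jensen's inequality.
\end{proof}

For a positive Radon measure $\nu$ we write $U_\nu(z)=\int\log^+(1/|z-\zeta|)\,d\nu(\zeta)$.

\begin{proposition}\label{dirichlet}
Let $D$ be a disc and let $0<t<1$. Let $\mu$ be a finite measure on $D$ which has bounded density near $\partial D$, and whose atoms lie in $tP$. Then \eqref{E} has a solution on $D$ which is continuous near $\partial D$ and has any prescribed continuous boundary values.
\end{proposition}

\begin{proof}
Let $\phi$ solve $\De\phi=2\pi\mu$ with the given boundary values. We claim that there is $\eta>0$ such that, for every $R$, the function $\sup_{|v|\le R}|F(\phi+v)|$ lies in $L^{1+\eta}(D)$.

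Near $\partial D$, $\phi$ is bounded. Let $p\in D$, and write $\mu(\{p\})=t\ga$ with $\ga\in P$. Let $\nu$ be the restriction of $|\mu|$ to a small punctured disc around $p$. Near $p$ we have
\[
\bigl|\phi-t\ga\log|z-p|\bigr|\le U_\nu+C .
\]
By Proposition \ref{P} (3), the supremum is at most $C_R|z-p|^{-q}e^{\La U_\nu}$, with $q<2$. Shrinking the disc makes the mass of $\nu$ as small as we wish. So (A3) and H\"older's inequality prove the claim near $p$, and it follows on $D$ by compactness.

Let $G$ be the inverse of $-\De$ with zero boundary values. It is compact from $L^{1+\eta}(D)$ to $C(\bar D)$. Hence $Tv=-G\,F(\phi+v)$ defines a continuous compact map of $C(\bar D;\R^n)$. Suppose that $v=\theta Tv$ with $0\le\theta\le1$. By (A1) and \eqref{mono},
\[
\De|v|\ge\theta\ip{F(\phi+v)}{\sgn v}\ge\theta\ip{F(\phi)}{\sgn v}\ge-|F(\phi)|.
\]
Thus $|v|\le G|F(\phi)|\le C$. By the Leray--Schauder theorem $T$ has a fixed point $v$, and $\phi+v$ is the required solution.
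\end{proof}

\begin{proposition}\label{limit}
Let $w_k$ be solutions for measures $\mu_k$ on discs which exhaust $\C$. Suppose that, on any given bounded set, $\mu_k=t_k\mu$ for large $k$, where $t_k\uparrow1$. If $(w_k)$ is bounded in $\Lloc(\C)$, then a subsequence converges in $\Lloc$ and almost everywhere to a solution of \eqref{E}.
\end{proposition}

\begin{proof}
Put $U=U_{|\mu|}$. By \eqref{kato}, \eqref{kato0}, and (A2), on each bounded set and for large $k,l$, we have
\begin{equation}\label{pointwise}
|w_k|\le U+C,\qquad|w_k-w_l|\le|t_k-t_l|\,U+C .
\end{equation}
Testing \eqref{kato0} with cut-off functions shows that $N(w_k)$ is bounded in $\Lloc$. By (A3), $e^{\eps U}$ is integrable on a given bounded set when $\eps$ is small. So $F(w_k)$ is bounded in $\Lloc$, by Proposition \ref{P} (4).

Thus the measures $\De w_k$ are locally bounded, and a subsequence of $(w_k)$ converges in $\Lloc$ and almost everywhere to some $w$. By Fatou's lemma $F(w)\in\Lloc$. Hence
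\[
\De w=F(w)+2\pi(\mu+\la)
\]
for some measure $\la$. We must show that $\la=0$.

Let $Z$ be the closed discrete set of points $p$ with $|\mu|(\{p\})\ge1/K$. We have $|F(w_k)|\le Ce^{KU}$, and by (A3) this majorant is locally integrable on $\C\setminus Z$. By dominated convergence, $\la$ is supported on $Z$.

Let $p\in Z$. The atom of $\frac1{2\pi}\De(w-w_k)$ at $p$ is $\la(\{p\})+(1-t_k)\mu(\{p\})$. From \eqref{pointwise} we have $|w-w_k|\le(1-t_k)U+C$. By (A4), this atom has length at most $C(1-t_k)$, with $C$ independent of $k$. Letting $k\to\infty$, we obtain $\la(\{p\})=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{measure}]\

\no{\em Step 1: Necessity.}

Let $\ga=\mu(\{p\})$, and consider the annulus $e^{-s-1}<|z-p|<e^{-s}$. The mean of $|w+s\ga|$ over it is $o(s)$, by (A4). The mean of $|F(w)|$ is $O(e^{2s})$, as $F(w)\in\Lloc$. At some point of the annulus both functions are at most three times their means. So $\ga\in P$ by Proposition \ref{P} (2).

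\no{\em Step 2: Existence when $F$ is confining.}

Let $\mu$ be admissible. For $k\ge2$ let $\mu_k$ be the restriction of $(1-\frac1k)\mu$ to $B_{k-1}$. Proposition \ref{dirichlet} gives a solution $w_k$ for $\mu_k$ on $B_k$, with zero boundary values. If $F$ is confining, $(w_k)$ is bounded in $\Lloc$ by Lemma \ref{interior}. Proposition \ref{limit} then gives a solution on $\C$.

\no{\em Step 3: Existence when $\mu$ is finite.}

Let $|\mu|(\C)<M<\infty$. We use the same $w_k$, extended by zero. For $\eps>0$, the function $f=(|w_k|-\eps)^+$ has compact support in $B_k$, and by (A1),
\[
\De f\ge 1_{\{|w_k|>\eps\}}N(w_k)-2\pi|\mu|\quad\text{on }\C .
\]
Since $\De f$ has total integral zero, its total variation is at most $4\pi M$, and
\begin{equation}\label{area}
\operatorname{area}\{|w_k|>\eps\}\le2\pi M\Big/\inf_{|u|\ge\eps}N(u).
\end{equation}

Take $\eps=1$. We have $f=\frac1{2\pi}\log|\cdot|*\De f$, and $\log|\cdot|$ has bounded mean oscillation. So the mean oscillation of $f$ on any disc is at most $CM$. By \eqref{area} there is $R\ge2$, independent of $k$, such that $f$ vanishes on at least half of every disc of radius $R$. The mean of $f$ on such a disc is therefore at most $2CM$. Thus $\int_{B(z,2)}|w_k|\le C$ for all $z$ and $k$, and Proposition \ref{limit} gives a solution $w$.

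The last bound and \eqref{area} pass to the limit. By (A2), $|w|\le U_{|\mu|}+C$ on $\C$, so by (A3) the integrals $\int_{B(z,1)}|w|^2$ are bounded. As $\{|w|>\eps\}$ has finite area, the Cauchy--Schwarz inequality gives $\limsup_{z\to\infty}\int_{B(z,1)}|w|\le\pi\eps$. This holds for every $\eps>0$.

\no{\em Step 4: Uniqueness.}

Let $w,w'$ be two solutions. By \eqref{kato}, $f=|w-w'|$ is subharmonic on $\C$, so $f(z)$ is at most the mean of $|w|+|w'|$ over any disc centred at $z$. In case (2) this gives $f\to0$ at infinity. In case (3), Lemma \ref{interior} with $\rho=1$ gives $f=o(\log|z|)$. In either case $f$ is constant. Then the first term on the right of \eqref{kato} vanishes almost everywhere, and $w=w'$ by \eqref{mono}.
\end{proof}

It remains to relate isolated singularities to point masses.

\begin{lemma}\label{extend}
Let $w$ be a solution of $\De w=F(w)$ on a punctured neighbourhood of $0$.

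(1) If $F$ is confining, then $w=O(\log|z|)$ as $z\to0$.

(2) If $w=O(\log|z|)$, then $w$ solves \eqref{E} near $0$ with $\mu=\ga\de_0$, for some $\ga\in P$.

(3) If $w$ solves \eqref{E} near $0$ with $\mu=\ga\de_0$, then $w=(\ga+o(1))\log|z|$.
\end{lemma}

\begin{proof}
(1) Apply Lemma \ref{interior} with $3\rho=|z|$, and use the fact that $|w|$ is subharmonic.

(2) Put $s=\log(1/|z|)$, and suppose that $|w|\le\La s$. Let $\zeta$ be a cut-off function equal to $1$ near $0$. Let $\chi\ge0$ be smooth, equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$. Testing \eqref{kato0} with $\zeta\,\chi(s/T)$ for large $T$, we obtain
\[
\int\zeta\,\chi(s/T)N(w)\le C+C\,T^{-2}\int_T^{2T}\La s\,ds\le C .
\]
Hence $N(w)$ is integrable near $0$. So is $F(w)$, by Proposition \ref{P} (4) with $\eps=1/\La$.

Subtract from $w$ the logarithmic potential of the restriction of $F(w)$ to a small disc. The difference is harmonic on the punctured disc, and by (A4) the mean of its length over $e^{-s-1}<|z|<e^{-s}$ is $O(s)$. So its Fourier expansion contains no negative powers of $|z|$, and it equals $\ga\log|z|$ plus a function harmonic at $0$. By Theorem \ref{measure} (1), $\ga\in P$.

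(3) We have $\ga\in P$, so Theorem \ref{measure} (2) gives a solution $w_\ga$ for $\ga\de_0$ on $\C$. It is radial, by uniqueness. Hence
\[
r\,w_\ga'(r)=\ga+\tfrac1{2\pi}\int_{B_r}F(w_\ga)\to\ga\quad\text{as }r\to0 .
\]
By \eqref{kato}, $|w-w_\ga|$ is subharmonic on a full neighbourhood of $0$, so it is bounded near $0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{extend}, solutions on $\C\setminus S$ satisfying \eqref{bcp} are the same as solutions of \eqref{E} on $\C$ with $\mu=\sum\ga_p\de_p$. When $F$ is confining, every solution on $\C\setminus S$ is of this kind. If $S$ is finite, $|w|$ is subharmonic near infinity, so the condition in Theorem \ref{measure} (2) is equivalent to $w\to0$. Both parts now follow from Theorem \ref{measure}; for (2) we use the boundedness of $P$. The last assertion follows from (1), (2), and rotation of $z$.
\end{proof}

\section{Asymptotics at a singular point}\label{sec:asymp}

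In this section $F$ is given by \eqref{Fexp}, and $\ga\in P$ is fixed. We put
\[
\ell_0=s=\log(1/|z|),\qquad\ell_i=\log\ell_{i-1}\quad(i\ge1).
\]

\no{\em (i) The coefficients.}

Let $E_1=\R^n$ and $I_1=\{j\mid\ip{\al_j}{\ga}=-2\}$. Let $\tau_1=2$, and $\tau_i=1$ for $i\ge2$. Given a subspace $E_i$ and a nonempty set $I_i$, let $Q_i$ be the orthogonal projection onto $E_i$, and let $\be_i$ be the shortest vector of the polyhedron
\begin{equation}\label{poly}
\{\be\in E_i\mid\ip{\al_j}{\be}\le-\tau_i\text{ for all }j\in I_i\}.
\end{equation}
Let $I_i'$ be the set of $j\in I_i$ with $\ip{\al_j}{\be_i}=-\tau_i$. By minimality we can write
\begin{equation}\label{kkt}
-\be_i=\sum_{j\in I_i'}\la_jQ_i\al_j,\qquad\la_j\ge0 .
\end{equation}
Let $J_i$ be the set of $j$ for which $\la_j>0$ in at least one such expression. By averaging, there is an expression in which $\la_j>0$ for all $j\in J_i$. We define
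\[
L_i=\operatorname{span}\{Q_i\al_j\mid j\in J_i\},\qquad E_{i+1}=E_i\cap L_i^\perp,\qquad I_{i+1}=I_i'\setminus J_i .
\]

The polyhedron \eqref{poly} is never empty. For $i=1$ it contains $\ga$. If it were empty at stage $i+1$, then by separation some nontrivial nonnegative combination of the $Q_{i+1}\al_j$, $j\in I_{i+1}$, would vanish. The same combination of the $Q_i\al_j$ would lie in $L_i$. Adding a small multiple of this linear relation to the averaged expression \eqref{kkt} would make some $\la_j$ with $j\notin J_i$ positive, which is impossible.

Since $0\ne\be_i\in L_i$, the process ends with $I_{k+1}=\emptyset$ for some $k\le n$. We have $k=0$ exactly when $\ga$ is interior to $P$. Put $J=J_1\cup\dots\cup J_k$ and $L=L_1\oplus\dots\oplus L_k$. For $j\in J_i$ we have $\al_j\in L_1\oplus\dots\oplus L_i$, and the $\al_j$ with $j\in J$ span $L$.

Consider the equations
\begin{equation}\label{const}
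\be_i+\sum_{j\in J_i}c_je^{\ip{\al_j}{\xi}}Q_i\al_j=0\qquad(1\le i\le k).
\end{equation}
The $i$-th equation involves only the components of $\xi$ in $L_1,\dots,L_i$. By \eqref{kkt}, it says that the $L_i$-component is a critical point of
\[
\sum_{j\in J_i}\bigl(c_je^{\ip{\al_j}{\xi}}-\la_j\ip{\al_j}{\xi}\bigr),\qquad\text{all }\la_j>0.
\]
As a function of that component, this is proper and has positive definite Hessian. So \eqref{const} has a unique solution $\xi\in L$, and the Jacobian there is invertible.

\no{\em (ii) The asymptotic formula.}

\begin{theorem}\label{asymp}
Let $w$ be a solution of $\De w=F(w)$ on a punctured neighbourhood of $0$, with $w=(\ga+o(1))\log|z|$. Then
\[
w(z)=\ga\log|z|+\be_1\ell_1+\dots+\be_k\ell_k+\xi+o(1)\quad\text{as }z\to0,
\]
where $\xi\in\R^n$ satisfies \eqref{const}.
\end{theorem}

\begin{proof}
Write $z=e^{-s+\sqrt{-1}\,\theta}$ and $\De_c=\partial_s^2+\partial_\theta^2$, with $s$ large. Call a continuous function $e(s)\ge0$ {\em negligible} if $\int^\infty s\,e(s)\,ds<\infty$. Below, $e$ denotes various negligible functions. If $\De_cf\ge-e$, then $f+\int_s^\infty(s'-s)e(s')\,ds'$ is subharmonic, and the added term tends to $0$. This has two consequences.

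(a) If $\De_cf\ge-e$ and $f=o(s)$, then $f$ is bounded above, by the maximum principle.

(b) If $\De_cf\ge-e$ and $f$ is bounded, then the circle means of $f$ converge as $s\to\infty$, and their limit is $\limsup f$. Indeed, a bounded subharmonic function extends subharmonically across $z=0$.

The function $u=w-\ga\log|z|$ is $o(s)$. Hence
\[
\De_cu=H(u)+O(e),\qquad H(u)=\sum_{j\in I_1}c_je^{\ip{\al_j}{u}}\al_j ,
\]
because the omitted terms decay exponentially in $s$.

\no{\em Step 1: An approximate solution.}

Put $Y_0=\sum_{i=1}^k\be_i\ell_i$ and $g_i=1/(s^2\ell_1\cdots\ell_{i-1})$. Then
\[
\ell_i'=sg_i,\qquad\ell_i''=-g_i+O(s^{-2}\ell_1^{-2}).
\]
The last error is negligible. So is $g_i\ell_{i-1}^{-\de}=g_ie^{-\de\ell_i}$ for any $\de>0$, and so is $g_i\ell_i^{-2}$. The functions $g_i$ are not negligible.

If $j\in J_i$, then $\ip{\al_j}{\be_l}$ is $-\tau_l$ for $l\le i$ and $0$ for $l>i$. Therefore $e^{\ip{\al_j}{Y_0}}=g_i$. If $j\in I_1\setminus J$, then $j\in I_i\setminus I_i'$ for some $i$. In this case $\ip{\al_j}{\be_l}=-\tau_l$ for $l<i$, and $\ip{\al_j}{\be_i}<-\tau_i$. Therefore $e^{\ip{\al_j}{Y_0}}=O(g_i\ell_{i-1}^{-\de})$ for some $\de>0$, which is negligible.

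Next we choose $y(s)\in L$ so that
\begin{equation}\label{corr}
\sum_{i=1}^kg_i\Bigl(\be_i+\sum_{j\in J_i}c_je^{\ip{\al_j}{y}}\al_j\Bigr)=0 .
\end{equation}
Project this equation onto $L_i$ and divide by $g_i$. The terms with index $l<i$ disappear, the term with index $i$ becomes the left hand side of \eqref{const}, and a term with index $l>i$ carries the factor $\eta_i\cdots\eta_{l-1}$, where $\eta_i=1/\ell_i$. By the implicit function theorem, \eqref{corr} has a solution $y$ which is a smooth function of $(\eta_1,\dots,\eta_{k-1})$ near $0$. As $s\to\infty$ it tends to the solution of \eqref{const} in $L$. Both $\eta_i''$ and $(\eta_i')^2$ are $O(g_i\ell_i^{-2})$, so $|y''|$ is negligible.

Thus $Y=Y_0+y$ satisfies
\[
Y''=-\sum_ig_i\be_i+O(e)=\sum_{j\in J}c_je^{\ip{\al_j}{Y}}\al_j+O(e)=H(Y)+O(e).
\]

\no{\em Step 2: The difference is bounded.}

Put $v=u-Y$. As $H$ is monotone, (A1) gives $\De_c|v|\ge-e$. By (a), $v$ is bounded. The terms of $H(u)$ with $j\notin J$ are therefore negligible too, and
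\begin{equation}\label{veq}
\De_cv=\sum_{j\in J}c_je^{\ip{\al_j}{Y}}\bigl(e^{\ip{\al_j}{v}}-1\bigr)\al_j+O(e).
\end{equation}

\no{\em Step 3: The difference converges.}

Write $v=v_L+v_\perp$ with respect to $L\oplus L^\perp$. By \eqref{veq}, $\De_cv_\perp=O(e)$. Applying (b) to each coordinate of $\pm v_\perp$, we see that $v_\perp$ tends uniformly to a constant.

If $k\ge1$, put $f=|v_L|^2$. For $j\in J$ we have $e^{\ip{\al_j}{Y}}\ge cg_k$, and these $\al_j$ span $L$. So \eqref{veq} gives
\[
\De_cf\ge2\ip{\De_cv_L}{v_L}\ge c\,g_kf-e .
\]
By (b), the circle mean $\bar f(s)$ tends to $\limsup f$. The function $\psi=\bar f+\int_s^\infty(s'-s)e(s')\,ds'$ is bounded and convex, so $\int^\infty s\,\psi''\,ds<\infty$. But $\psi''\ge c\,g_k\bar f$, and $g_k$ is not negligible. Hence $\limsup f=0$. The theorem follows, with $\xi=\lim y+\lim v_\perp$.
\end{proof}

Equations \eqref{const} determine the $L$-component of $\xi$. We do not compute the $L^\perp$-component, which depends on the solution away from $0$.

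\no{\em (iii) Examples.}

\begin{corollary}
For all $a,b>0$, every solution of \eqref{ab} on a punctured neighbourhood of $0$ satisfies
\[
w=\ga\log|z|+\be\log\log(1/|z|)+\xi+o(1)
\]
for some $\ga$ in the triangle \eqref{triangle}. In the interior $\be=0$. On the boundary, $\be$ and $\xi$ are as in Table \ref{tab}.
\end{corollary}

\begin{table}[ht]
\renewcommand{\arraystretch}{1.5}
\begin{tabular}{c|c|c}
position of $\ga$ & $\be$ & $\xi$\\
\hline
open edge $\ga_0=-\frac2a$ & $(-\frac2a,0)$ & $e^{a\xi_0}=\frac1{2a}$\\
open edge $\ga_1=\frac2b$ & $(0,\frac2b)$ & $e^{-b\xi_1}=\frac1{2b}$\\
open edge $\ga_0-\ga_1=2$ & $(1,-1)$ & $e^{\xi_1-\xi_0}=\frac14$\\
\hline
vertex $(-\frac2a,\frac2b)$ & $\ga$ & $e^{a\xi_0}=\frac1{2a},\ \ e^{-b\xi_1}=\frac1{2b}$\\
vertex $(2+\frac2b,\frac2b)$ & $\ga$ & $e^{\xi_1-\xi_0}=\frac{b+1}{2b},\ \ e^{-b\xi_1}=\frac{b+2}{2b}$\\
vertex $(-\frac2a,-2-\frac2a)$ & $\ga$ & $e^{\xi_1-\xi_0}=\frac{a+1}{2a},\ \ e^{a\xi_0}=\frac{a+2}{2a}$
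\end{tabular}
\bigskip
\caption{}\label{tab}
\end{table}

\begin{proof}
Lemma \ref{extend} shows that Theorem \ref{asymp} applies. With the data \eqref{abdata}, each row of the table satisfies $\ip{\al_j}{\be}=-2$ for $j\in I_1$, and $-\be=\sum_{j\in I_1}\la_j\al_j$ with $\la_j=c_je^{\ip{\al_j}{\xi}}>0$. Hence $\be_1=\be$, $J_1=I_1$, and $k=1$. The $\al_j$ with $j\in I_1$ are independent, so the last column is equivalent to \eqref{const}.
\end{proof}

\begin{example}
The bound $k\le n$ is attained. Let $e_1,\dots,e_n$ be the standard basis. Put $\al_j=e_1+\dots+e_j$ for $1\le j\le n$ and $\al_0=-(\al_1+\dots+\al_n)$, with all $c_j=1$. For $\ga=-2e_1$ we find $J_i=\{i\}$ and $\be_i=-\tau_ie_i$. So the solution on $\C\setminus\{0\}$ given by Theorem \ref{main} satisfies
\[
w=(-2\log|z|-2\ell_1,\ -\ell_2,\ \dots,\ -\ell_n)+\xi+o(1).
\]
\end{example}

\section{Sources which grow at infinity}\label{sec:growth}

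In this section $F$ is given by \eqref{Fexp}, and $0$ is interior to the convex hull of the $\al_j$. Call $x\in\R^n$ {\em degenerate} if the vectors $\al_j$ with $\ip{\al_j}{x}\ge-2$ do not span $\R^n$. With $m$ as in Example \ref{ex}, we put
\[
\ka=\inf\{m(x)\mid x\text{ is degenerate}\}\in(0,\infty].
\]

\begin{theorem}\label{sharp}
Let $0<\ka'<\infty$.

(1) If $\ka'\le\ka$, then \eqref{E} has exactly one solution on $\C$ for every admissible $\mu$ with $|\mu|(B(z,1))=O(|z|^{\ka'})$.

(2) If $\ka'>\ka$, there is a measure $\mu$ with continuous density $O(|z|^{\ka'})$ for which \eqref{E} has infinitely many solutions on $\C$.
\end{theorem}

\begin{remark}\label{optimal}
For \eqref{ab} we have $\frac1a\al_1+\al_2+\frac1b\al_3=0$, and $x$ is degenerate exactly when two of the numbers $\ip{\al_j}{x}$ are less than $-2$. Hence
\[
\ka=\min\bigl\{\tfrac2a+\tfrac2b,\ 2a+\tfrac{2a}b,\ 2b+\tfrac{2b}a\bigr\}.
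\]
For $a=b\ge1$ this is $4/a$. So no fixed positive power of $|z|$ can be allowed in Theorem \ref{measure} (3).
\end{remark}

The additional solutions will be obtained from approximate ones.

\begin{lemma}\label{shadow}
Let $\mu$ be admissible, with bounded density near each of the circles $|z|=R_k$, where $1<R_k\uparrow\infty$. Let $y$ be defined for $|z|>1$ and continuous near these circles, with $y,F(y)\in\Lloc$. Suppose that
\[
\De y=F(y)+2\pi\mu+g,\qquad\int_{|z|>1}|g|<\infty .
\]
Then \eqref{E} has a solution $w$ on $\C$ such that the mean of $|w-y|$ over $|z|=r$ is $o(\log r)$, as $r\to\infty$ outside a null set.
\end{lemma}

\begin{proof}
Choose $t_k\uparrow1$, $t_k<1$, such that $(1-t_k)|\mu|(B_{R_k})\to0$. Proposition \ref{dirichlet} gives a solution $w_k$ for $t_k\mu$ on $B_{R_k}$, with boundary values $y$. By Lemma \ref{interior} and Proposition \ref{limit}, we may assume that $w_k$ converges in $\Lloc$ to a solution $w$.

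Let $M_k(s)$ be the mean of $|w_k-y|$ over $|z|=e^s$. It tends to $0$ as $s\to\log R_k$. By \eqref{kato}, $M_k''\ge-\nu_k$, where $\nu_k$ is the image of the measure $\frac1{2\pi}|g|+(1-t_k)|\mu|$ under $z\mapsto\log|z|$.

Given $\eps>0$, choose $s_1>0$ so that $\nu_k([s_1,\log R_k))\le\eps$ for all large $k$. By the $\Lloc$ bound, there are points $\sigma_k\in[s_1,s_1+1]$ with $M_k(\sigma_k)\le C_\eps$. The Green's function of the interval $[\sigma_k,\log R_k]$, evaluated at $s$, is at most $s-\sigma_k$. Hence $M_k(s)\le C_\eps+\eps s$ for $s_1+1\le s<\log R_k$. Now let $k\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]\

\no{\em Step 1: Uniqueness.}

Existence in (1) follows from Theorem \ref{measure}. Let $w,w'$ be two solutions. The function $f=|w-w'|$ is subharmonic, and it is $O(\log|z|)$ by Lemma \ref{interior}. So $\De f$ has finite total mass. If $f$ is constant, then $w=w'$ as in Step 4 of the proof of Theorem \ref{measure}.

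Suppose that $f$ is not constant. Its circle means are convex in $\log r$, and they are at least $c\log r$ for large $r$. So on the annulus $\Om_r=\{r<|z|<2r\}$, the supremum of $f$ is at most $C$ times its mean. By Lemma \ref{interior}, the mean of $|F(w)|+|F(w')|$ over $\Om_r$ is $O(r^{\ka'})$. Chebyshev's inequality now gives a constant $C_1$ such that, for all large $r$, the set
\[
\Om_r'=\{z\in\Om_r\mid|F(w)|+|F(w')|\le C_1r^{\ka'}\}
\]
carries at least half of $\int_{\Om_r}f$.

Let $z\in\Om_r'$, and let $u$ lie on the segment from $w(z)$ to $w'(z)$. By \eqref{Fm} and the convexity of $m$, we have $m(u)\le\ka'\log r+C_2$. Put $T=\log r+(C_2+1)/\ka'$. Then $m(u/T)<\ka'\le\ka$, so $u/T$ is not degenerate. That is, the $\al_j$ with $\ip{\al_j}{u}\ge-2T$ span $\R^n$. It follows that
\[
DF(u)=\sum_jc_je^{\ip{\al_j}{u}}\al_j\al_j^t\ \ge\ c\,r^{-2}
\]
as a quadratic form. By \eqref{kato}, the mass of $\De f$ on $\Om_r$ is at least
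\[
c\,r^{-2}\int_{\Om_r'}f\ \ge\ c\log r .
\]
This contradicts the finiteness of the total mass.

\no{\em Step 2: Non-uniqueness.}

Choose a degenerate $x$ with $m(x)\le\ka'$. Choose $x'\ne0$ orthogonal to all $\al_j$ with $\ip{\al_j}{x}\ge-2$. Let $\mu$ have density $-\frac1{2\pi}F(x\log^+|z|)$, which is continuous and $O(|z|^{\ka'})$.

For $|z|>1$, the harmonic function $y_t=(x+tx')\log|z|$ satisfies the equation of Lemma \ref{shadow} with
\[
g=\sum_{\ip{\al_j}{x}<-2}c_j\bigl(|z|^{\ip{\al_j}{x}}-|z|^{\ip{\al_j}{x+tx'}}\bigr)\al_j .
\]
This is integrable for all small $|t|$. The resulting solutions are distinct, because $y_t-y_{t'}=(t-t')x'\log|z|$.
\end{proof}

Finally, uniqueness can also fail for point sources.

\begin{example}\label{discrete}
Consider \eqref{ab}, with any $a,b>0$. Let $\Gamma=\frac12+\Z[\sqrt{-1}]$. The complete hyperbolic metric of $\C\setminus\Gamma$ has a cusp at each point of $\Gamma$. It provides a doubly periodic function $d_0$, bounded below, such that
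\[
\De d_0=8e^{d_0}-4\pi\sum_{p\in\Gamma}\de_p .
\]
Choose an integer $l$ with $(l-2)\min(a,b)>2$. Put $S=\{z\mid z^l\in\Gamma\}$ and $d(z)=d_0(z^l)+2\log|lz^{l-1}|$. For $z\ne0$ we have
\[
\De d=8e^d-4\pi\sum_{p\in S}\de_p,\qquad d\ge2(l-1)\log|z|-C .
\]
For $|t|\le1$, let
\[
y=(y_0,y_1)=\bigl(-\tfrac12d+t\log|z|,\ \tfrac12d+t\log|z|\bigr).
\]
This satisfies the equation of Lemma \ref{shadow} with $\mu=(1,-1)\sum_{p\in S}\de_p$ and $g=(-4e^{ay_0},4e^{-by_1})$. The point $(1,-1)$ lies in $P$, and $g$ is integrable on $|z|>1$ by the choice of $l$. Taking circles which avoid $S$, we obtain infinitely many solutions on $\C\setminus S$, all of which have $\ga_p=(1,-1)$ at every $p\in S$.
\end{example}

\section{Appendix: Four facts from potential theory}

These facts are well known, at least for scalar functions. Here $\nu$ is a positive Radon measure.

\medskip
\no{\bf (A1)} (Kato's inequality, cf.\ \cite{Ka}.) {\em Let $u,f\in\Lloc$ be $\R^n$-valued, with $\De u=f+2\pi\mu$. Then, for $\eps\ge0$,}
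\[
\De(|u|-\eps)^+\ge1_{\{|u|>\eps\}}\ip f{\sgn u}-2\pi|\mu| .
\]

Let $\chi$ be a smooth convex function on $[0,\infty)$ which vanishes near $0$, with $0\le\chi'\le1$. Then $\Phi(u)=\chi(|u|)$ is smooth and convex, and $|\nabla\Phi|\le1$. Denoting mollification by a subscript $\de$, we have
\[
\De\Phi(u_\de)\ge\ip{\nabla\Phi(u_\de)}{f_\de}-2\pi|\mu|_\de .
\]
Let $\de\to0$, and then let $\chi'$ increase to the indicator function of $(\eps,\infty)$.

\medskip
\no{\bf (A2)} {\em If $f\ge0$ and $\De f\ge-2\pi\nu$ on $B=B(z,2)$, then $f\le U_\nu+C(\int_Bf+\nu(B))$ almost everywhere on $B(z,1)$.}

The function $f+\int_B\log|\cdot-\zeta|\,d\nu(\zeta)$ is subharmonic on $B$, and its $L^1$ norm is at most $\int_Bf+C\nu(B)$. Apply the mean value inequality.

\medskip
\no{\bf (A3)} (Cf.\ Brezis and Merle \cite{BM}.) {\em If $\nu(\C)\le M$, then $\int_{B(z,1)}e^{U_\nu/M}\le C$, with $C$ absolute. If $\nu(B(z,2r))\le M$, then $e^{U_\nu/M}$ is integrable on $B(z,r)$.}

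For $\nu\ne0$, Jensen's inequality gives
\[
e^{U_\nu(x)/M}\le\frac1{\nu(\C)}\int\max(1,|x-\zeta|^{-1})\,d\nu(\zeta),
\]
which proves the first assertion. For the second, note that the part of $\nu$ outside $B(z,2r)$ makes a bounded contribution to $U_\nu$ on $B(z,r)$.

\medskip
\no{\bf (A4)} {\em Consider means over the annuli $e^{-s-1}<|z-p|<e^{-s}$ as $s\to\infty$. The mean of $U_\nu$ is $O(s)$. If $\De u=2\pi\la$ near $p$ for an $\R^n$-valued measure $\la$, then the mean of $|u+s\la(\{p\})|$ is $o(s)$.}

The mean of $\log^+(1/|z-\zeta|)$ is at most $s+C$, uniformly in $\zeta$. This proves the first assertion. Next, let $\nu$ be the restriction of $|\la|$ to a small punctured disc around $p$. Near $p$ we have
\[
\bigl|u-\la(\{p\})\log|z-p|\bigr|\le U_\nu+C .
\]
So the mean of $|u+s\la(\{p\})|$ is at most $\nu(\C)s+C$, and $\nu(\C)$ can be made arbitrarily small.

\end{document}
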